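\documentclass[10pt]{article}
\usepackage{a4,amsfonts,amsmath,amssymb,amsthm,times}

\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathcal T}
\newcommand{\GG}{\mathcal G}
\newcommand{\Sch}{\mathcal S}
\newcommand{\vn}{\mathbb C^{(1+n)\times N}}
\newcommand{\loc}{\mathrm{SO}_{\mathbb C}(1,n)}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{corr}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{beme}{Remark}[section]
\begin{document}

\begin{center}
\Large The envelope of holomorphy of the permuted extended tube\\ is not tame
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

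\bigskip

\begin{quote}
\textsc{Abstract.} Let $\TT_N$ be the permuted extended tube for $N$ points in
$\CC^{1+n}$. We prove that for all $n\geq 1$ and $N\geq 33$ the envelope of
holomorphy of $\TT_N$ defines the integers over the real field. In particular
it is neither semialgebraic nor subanalytic, and its boundary is not contained
in finitely many real analytic hypersurfaces. Thus the K\"all\'en--Wightman
description of the three-point domain has no analogue for large $N$.
\end{quote}

\bigskip

Let $n\geq 1$ and equip $\CC^{1+n}$ with the Lorentz product
$z\bullet w=z_0w_0-z_1w_1-\cdots-z_nw_n$. We write $\eta(z)=z\bullet z$ and
call a real vector $y$ timelike if $\eta(y)>0$ and spacelike if $\eta(y)<0$.
Let $C$ be the cone of timelike vectors with $y_0>0$ and $T=\RR^{1+n}+iC$ the
future tube. The set
$$D_N=\{(z_1,\dots,z_N)\in\vn;\ z_i-z_k\in T\cup(-T)\mbox{ for all }i\neq k\}$$
consists of $N!$ convex tubes, one for each ordering of the points. The domain
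$$\TT_N=\loc\cdot D_N$$
is the permuted extended tube. Positivity of the energy, Lorentz invariance and
locality make the $N$-point functions of a quantized field holomorphic on
$\TT_N$ (see \cite{J}, \cite{StW}). They therefore extend to the envelope of
holomorphy, a Stein Riemann domain $\hat\TT_N\to\vn$. We denote its image in
$\vn$ by $E_N$.

Each of the $N!$ extended tubes which make up $\TT_N$ is a domain of holomorphy.
This is the extended future tube conjecture, proved for $n=3$ in \cite{Z} (see
also \cite{He}) and in arbitrary dimension by Heinzner and Sch\"utzdeller
\cite{HeS}. For unipotent groups see \cite{Ku}. So without locality the envelope
is known, and it is a semialgebraic set. With locality one is led to the

\underline{K\"all\'en--Wightman problem:}
$$\mbox{Describe } E_N \mbox{ by explicit inequalities.}$$

This is the central question of the so-called linear programme of axiomatic
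field theory. For three points K\"all\'en and Wightman \cite{KW} found that the
envelope is bounded by finitely many pieces of algebraic hypersurfaces in the
invariants $\eta(z_i-z_k)$. The attempts to do the same for more points (see
\cite{K}, \cite{W}) did not succeed. More recently Kontsevich and Segal
\cite{KS} proposed a characterization which involves the existence of certain
totally real submanifolds.

Here we show that in general the problem has no solution in finite terms. A
subset of $\RR^m$ is called \emph{definable from} a set $E\subset\RR^k$ if it is
obtained from $E$ and semialgebraic sets by finitely many products, Boolean
operations and coordinate projections. Equivalently, it is given by a first
order formula with real parameters in the structure $(\RR,+,\cdot,E)$.

\textbf{Main Theorem.} \emph{Let $n\geq 1$ and $N\geq 33$. There is a real point
$x\in\vn$ such that $\ZZ$ is definable from $E_N\cap W$ for every neighbourhood
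$W$ of $x$. In particular $\ZZ$ is definable from $E_N$.}

A structure on the real field is o-minimal if its definable subsets of $\RR$ are
finite unions of points and intervals. This is the usual meaning of ``tame''
(see \cite{D}, \cite{DM}). Polynomials, real analytic functions restricted to
compact cubes, and the real exponential and logarithm all belong to one such
structure. Feynman amplitudes of fixed loop order are tame as well (\cite{DGS}).
By the Main Theorem $E_N$ belongs to no o-minimal structure at all. The same
holds for its image in the space of invariants, and near $x$ its boundary cannot
be covered by finitely many analytic hypersurfaces (Corollary \ref{final}). Our
method says nothing about $4\leq N\leq 32$. Like the linear programme, it does
not take the positivity of the scalar product into account.

For the proof we magnify $E_N$ at a real configuration whose points lie on light
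rays. Every ray contributes one complex variable. Every crossing of two rays
forbids two inequalities for the boundary values of these variables to hold
simultaneously. Theorems \ref{necessary} and \ref{sufficient} show that these
exclusions govern the magnified envelope. With nine rays one can force two
variables onto an annulus and a third one to be a multivalued function on it. The
monodromy of this function produces an infinite sequence of corners in the
boundary of the magnified envelope.

\section{Representing measures}\label{measures}

Let $\Delta$ be the unit disc and $S^1$ its boundary, with normalized Lebesgue
measure $dp$. We write $|A|$ for the measure of $A\subset S^1$. We identify
$\Delta$ with the upper half plane $\HH$ by the Cayley map, and with the cut
plane $\Omega=\CC\setminus(-\infty,0]$ by
$\sigma\mapsto(\sqrt\sigma-1)/(\sqrt\sigma+1)$. The closed disc corresponds to a
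compactification $\bar\Omega$ in which the two sides of the cut are kept apart.
The logarithm extends continuously to $\bar\Omega\setminus\{0,\infty\}$, and
$\arg=\pm\pi$ on the two sides.

A probability measure $\mu$ on $\bar\Delta^m$ \emph{represents}
$p\in\bar\Delta^m$ if $\int F\,d\mu=F(p)$ for all polynomials $F$. Every point of
the polynomially convex hull of a compact set $K$ is represented by a measure on
$K$ (see \cite{Ga}). If $|p_k|=1$, then the $k$-th coordinate equals $p_k$ almost
everywhere. If $|p_k|<1$, then its distribution has no atoms on $S^1$, as one
sees by integrating the powers of a peak function.

\begin{lemm}\label{integral}
Let $\mu$ represent $p\in\Delta^m$ and let $F$ be a holomorphic function on
$\Delta^m$ which extends continuously to $\mu$-almost every point.
\begin{enumerate}
\item If $F$ is bounded, then $\int F\,d\mu=F(p)$.
\item If $\im F$ is bounded and $\im F\leq\im F(p)$ almost everywhere, then
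$F=F(p)$ almost everywhere.
\end{enumerate}
\end{lemm}

\begin{proof}
For i.\ let $r\to1$ in $\int F(rq)\,d\mu(q)=F(rp)$. In the situation of ii.\ and
for $t>0$, the function $e^{-itF}$ is almost everywhere bounded by the modulus
of its integral $e^{-itF(p)}$. So it is almost everywhere equal to this
constant. Now take $t=1$ and $t=\sqrt2$.
\end{proof}

A representing measure for a point $\zeta\in\HH^m$ will always be a measure on
$\RR^m$. We denote the coordinates of $\RR^m$ by $\xi_k$. The distribution of
$\xi_k$ is the harmonic measure at $\zeta_k$, and so
\begin{equation}\label{cauchy}
\mu(\xi_k<t)=\tfrac1\pi\arg(\zeta_k-t)\qquad\mbox{for all }t\in\RR.
\end{equation}

\begin{corr}\label{product}
Let $\mu$ represent $\zeta\in\HH^m$. Consider two or three functions of the form
$\xi_k-t$, $t\in\RR$, and suppose that almost everywhere at most one of them is
negative. If their product has a negative real value at $\zeta$, then it has this
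value almost everywhere.
\end{corr}

\begin{proof}
The sum of the arguments is $\pi$ at $\zeta$ and at most $\pi$ almost everywhere.
Apply Lemma \ref{integral}\,ii.\ to the sum of the logarithms.
\end{proof}

For a real function or measure $h$ on $S^1$ let
$$\Sch(h)(\tau)=i\int_{S^1}\frac{p+\tau}{p-\tau}\,h(p)\,dp .$$
This is the holomorphic function on $\Delta$ with $\re\Sch(h)(0)=0$ whose
imaginary part is the Poisson integral of $h$. We call $f:\Delta\to\HH$
\emph{real rational} if it corresponds to a finite Blaschke product. Then
$f=\re f(0)+\Sch(h)$, where $h$ is a finite sum of positive point masses at the
poles of $f$.

For $A\subset S^1$ with $0<|A|<1$ set $e_A=\exp\Sch(\pi 1_A)$. This function
maps $\Delta$ to $\HH$ and $e_A(0)=e^{i\pi|A|}$. Its boundary values are negative
almost everywhere on $A$ and positive almost everywhere outside $A$. If $A$ is a
finite union of arcs, then $e_A$ is real rational.

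\section{The geometry of the permuted extended tube}\label{tube}

The three facts in this section are essentially classical. The first is a
variant of Jost's description of the real points of the extended tube (see
\cite{J}, \cite{R}).

\begin{lemm}\label{jost}
Let $z\in\vn$ and suppose that every difference $z_i-z_k$, $i\neq k$, either lies
in $T\cup(-T)$ or is real and spacelike. If there are at least $N-2$ different
vectors among the $\im z_k$, then $z\in\TT_N$.
\end{lemm}

\begin{proof}
Order the points so that every consecutive difference lies in $T$ or is real. We
may assume that there are one or two real ones, $\xi_1$ and $\xi_2$, where
$\xi_1=\xi_2$ if there is only one. We claim that the order can be chosen such
that the segment $[\xi_1,\xi_2]$ consists of spacelike vectors. If $\xi_1$ and
$\xi_2$ come from two disjoint pairs of points, we arrange
$\xi_1\bullet\xi_2\leq0$ by interchanging the points of one pair. If they come
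from a triple, we put the two points with the most negative $\eta(z_i-z_k)$ at
the ends. Then $2\,\xi_1\bullet\xi_2\leq\min(|\eta(\xi_1)|,|\eta(\xi_2)|)$. In
both cases the claim follows.

Separating $[\xi_1,\xi_2]$ from $-\bar C$ and from $\bar C$, we find $a,b\in C$
with $a\bullet\xi_k>0>b\bullet\xi_k$. The map
$A\xi=(a\bullet\xi)b-(b\bullet\xi)a$ lies in $\mathfrak{so}(1,n)$ and
$A\xi_k\in C$. Hence $\exp(itA)\cdot z\in D_N$ for small $t>0$.
\end{proof}

If there is just one real difference, the proof works for both of its signs. So
the extended tubes of neighbouring orderings meet, and $\TT_N$ is connected.

\begin{lemm}\label{continuity}
Let $\psi_t:\bar\Delta\to\vn$, $t\in[0,1]$, be a continuous family of maps which
are holomorphic on $\Delta$. If $\psi_t(S^1)\subset\TT_N$ for all $t$ and
$\psi_1$ is constant, then $\psi_0(0)\in E_N$.
\end{lemm}

\begin{proof}
The set of $t$ for which $\psi_t$ lifts to $\hat\TT_N$ with the given boundary
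values is open and contains $1$. Since $\hat\TT_N$ is Stein, the boundary
distance along a lifted disc takes its minimum on $S^1$ (see \cite{Ho},
\S\,5.4). Hence this set is also closed.
\end{proof}

Let $\Gamma$ be a set of pairs $e=\{i,k\}$, let $c_e>0$ and define
$\sigma=(\sigma_e)_{e\in\Gamma}$ by $\sigma_e(z)=-c_e\,\eta(z_i-z_k)$. A real
vector orthogonal to a timelike vector satisfies $\eta\leq0$. Thus
$-\eta(T)\subset\Omega$ and $\sigma(\TT_N)\subset\Omega^\Gamma$. For real $x,y$
with $iy\in D_N$ the \emph{boundary value}
$\sigma(x+i0y)=\lim_{t\downarrow0}\sigma(x+ity)$ exists in $\bar\Omega^\Gamma$.
If $x_k-x_i\in C$, then
\begin{equation}\label{side}
\arg\sigma_e(x+i0y)=
\begin{cases}-\pi&\mbox{ if }y_k-y_i\in C,\\
\ \ \pi&\mbox{ if }y_i-y_k\in C.\end{cases}
\end{equation}

\begin{lemm}\label{hull}
For $z\in E_N$ the point $\sigma(z)$ lies in $\Omega^\Gamma$. It is represented
by a measure on the closure $K\subset\bar\Omega^\Gamma$ of the set of boundary
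values.
\end{lemm}

\begin{proof}
A holomorphic function takes no new values on the envelope. This gives the first
statement. Let $F$ be a polynomial on $\bar\Omega^\Gamma\cong\bar\Delta^\Gamma$
and $x+iy\in D_N$. The function $\lambda\mapsto F(\sigma(x+\lambda y))$ is bounded
and holomorphic on $\HH$, and its vertical limits lie in $F(K)$. Hence
$|F\circ\sigma|\leq\max_K|F|$ holds on $D_N$. By invariance it holds on $\TT_N$,
and therefore on $E_N$.
\end{proof}

\section{Configurations of light rays}\label{rays}

On the plane spanned by the first two basis vectors of $\CC^{1+n}$ we use the
coordinates $u=z_0+z_1$ and $v=z_0-z_1$. Then $\eta=uv$, the cone $C$ meets the
real plane in the positive quadrant, and light rays are vertical ($u$ constant)
or horizontal ($v$ constant). For points $x_i,x_k$ of the real plane we write
$i\prec k$ if $x_k-x_i\in C$. We often do not distinguish between a point and its
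index.

A \emph{ray} $G$ consists of a point $o_G$, a point $m_G$ and a non-empty finite
set of \emph{marks}. They are distinct and lie in this order either on a vertical
line from bottom to top or on a horizontal line from right to left. Every mark $j$
carries a real number $t_j>t_*:=-2$, its \emph{threshold}. The thresholds of a ray
strictly decrease with the distance from $m_G$. The \emph{segment} of $j$ is the
segment from $m_G$ to $j$. Two marks of different rays \emph{cross} if their
segments meet.

\begin{defi}
A configuration is an $N$-tuple $x$ of points of the real plane which consists of
a finite set $\GG$ of disjoint rays, a base point $x_0$, and possibly further
points. We require that $0\prec k$ for all $k\neq0$, and that two points which do
not belong to one ray differ both in $u$ and in $v$.
\end{defi}

Fix a configuration $x$. For a pair $e=\{i,k\}$ in one ray let $d_e$ be the length
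of $x_i-x_k$ in the coordinates $(u,v)$. For $\varepsilon>0$ and $z\in\vn$ set
$$\sigma_e^\varepsilon(z)=-\frac{\eta(z_i-z_k)}{\varepsilon\,d_e}
\ \mbox{ if $e$ lies in one ray},\qquad
\sigma_e^\varepsilon(z)=-\eta(z_i-z_k)\ \mbox{ if }i\prec k.$$
Let $\Gamma$ be the set of pairs in the following list, in which $j$ is a mark of
$G$. For $\zeta\in\HH^\GG$ we attach to them the numbers
$$p_e(\zeta)=\begin{cases}
-\eta(x_i-x_k)&\mbox{ for } e=\{i,k\}\mbox{ with }i\prec k,\\
t_*-t_j&\mbox{ for } e=\{o_G,j\},\\
t_*-\zeta_G&\mbox{ for } e=\{o_G,m_G\},\\
\zeta_G-t_j&\mbox{ for } e=\{m_G,j\}.\end{cases}$$
The pairs in the first two lines are called \emph{fixed}, the others
\emph{moving}. Note that $p_e<0$ for fixed pairs.

\begin{defi}\label{magnification}
The magnification $L(E)$ of a set $E\subset\vn$ consists of all
$\zeta\in\HH^\GG$ with the following property. For every $\delta>0$ there are
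$\varepsilon\in(0,\delta)$ and $z\in E$ such that
$|\sigma_e^\varepsilon(z)-p_e(\zeta)|<\delta$ for all $e\in\Gamma$ and
$\im\sigma_e^\varepsilon(z)<0$ for all fixed pairs.
\end{defi}

The set $L(E)$ is closed in $\HH^\GG$ and definable from $E$. In this section we
prove the following necessary condition.

\begin{theo}\label{necessary}
Every $\zeta\in L(E_N)$ is represented by a measure on $\RR^\GG$ for which
$\{\xi_G<t_j,\ \xi_{G'}<t_k\}$ is a null set whenever the marks $j\in G$ and
$k\in G'$ cross.
\end{theo}

Choose $\varepsilon_\nu$ and $z^\nu$ for $\delta=1/\nu$, and let $\mu_\nu$
represent $\sigma^{\varepsilon_\nu}(z^\nu)$ as in Lemma \ref{hull}. After passing
to a subsequence, $\mu_\nu$ converges weakly to a measure $\mu$ on
$\bar\Omega^\Gamma$. It represents the point $p=(p_e(\zeta))$, whose fixed
coordinates are taken on the side $\arg=-\pi$ of the cut. These coordinates are
therefore constant almost everywhere. The moving coordinates of $p$ are interior
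points. Hence $\mu$-almost every $q$ satisfies $q_e=p_e$ for fixed pairs and
$q_e\neq0,\infty$ for moving pairs, and is of the form
$$q=\lim_{\nu\to\infty}\sigma^{\varepsilon_\nu}(x^\nu+i0y^\nu).$$
Here $x^\nu$ is an $N$-tuple in $\RR^{1+n}$, not necessarily in the plane. We fix
such a $q$ in the next two lemmas. Its coordinates are real, and
\begin{equation}\label{close}
\eta(x_i^\nu-x_k^\nu)\to\eta(x_i-x_k)\qquad\mbox{for all }\{i,k\}\in\Gamma.
\end{equation}

\begin{lemm}\label{triangle}
If $j$ is a mark of $G$, $o=o_G$ and $m=m_G$, then
$q_{mj}+q_{om}+t_j-t_*\geq0$.
\end{lemm}

\begin{proof}
Let $\xi=x_m^\nu-x_o^\nu$, $\xi'=x_j^\nu-x_m^\nu$ and $w=x_m^\nu-x_0^\nu$. Set
$\alpha=w\bullet\xi$ and $\beta=w\bullet\xi'$. By (\ref{close}) and polarization,
$\alpha$ and $\beta$ converge to the corresponding products for $x$. These are
$c\,d_{om}$ and $c\,d_{mj}$ with a common factor $c\neq0$. For large $\nu$ the
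vector $w$ is timelike, and it is orthogonal to $\beta\xi-\alpha\xi'$. Thus
$$0\geq\eta(\beta\xi-\alpha\xi')=\beta(\alpha+\beta)\,\eta(\xi)
+\alpha(\alpha+\beta)\,\eta(\xi')-\alpha\beta\,\eta(\xi+\xi').$$
Divide by $\varepsilon_\nu$ and pass to the limit. Since $d_{oj}=d_{om}+d_{mj}$,
this gives $q_{om}+q_{mj}\geq q_{oj}=t_*-t_j$.
\end{proof}

\begin{lemm}\label{exclusion}
Suppose that $j\in G$ and $k\in G'$ cross, and let $m=m_G$, $m'=m_{G'}$. Then
$\arg q_{mj}$ and $\arg q_{m'k}$ are not both equal to $\pi$.
\end{lemm}

\begin{proof}
We may assume that $G$ is vertical and $G'$ is horizontal. Then $m\prec m'$ and
$k\prec j$. Let $(i,l)$ be one of the pairs $(m,j)$, $(k,j)$, $(k,m')$, $(m,m')$.
It belongs to $\Gamma$ and $x_l-x_i\in\bar C\setminus\{0\}$. By (\ref{close}) we
have for large $\nu$
$$(x_i^\nu-x_0^\nu)\bullet(x_l^\nu-x_0^\nu)>0\qquad\mbox{and}\qquad
\eta(x_l^\nu-x_0^\nu)>\eta(x_i^\nu-x_0^\nu)>0 .$$
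The first inequality shows that the four points lie all in $x_0^\nu+C$ or all in
$x_0^\nu-C$. Replacing $(x^\nu,y^\nu)$ by $(-x^\nu,-y^\nu)$ does not change the
boundary value, so we may assume the former. The second inequality then shows
that $x_l^\nu-x_i^\nu$ lies in $C$ as soon as it is timelike.

Suppose that both arguments are $\pi$. For large $\nu$ all four differences are
then timelike, and their boundary values lie on the same sides of the cut as the
coordinates of $q$. By (\ref{side}) the vectors $y^\nu_m-y^\nu_j$,
$y^\nu_j-y^\nu_k$, $y^\nu_k-y^\nu_{m'}$ and $y^\nu_{m'}-y^\nu_m$ lie in $C$. This
is impossible, because their sum is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{necessary}]
Let $j$ be a mark of $G$. On the space of the moving coordinates consider the
functions $f=q_{mj}$ and $g=q_{om}+t_j-t_*$. At $p$ we have $f=\zeta_G-t_j=-g$,
and so $\arg f-\arg g=\pi$. By Lemma \ref{triangle} they are almost everywhere
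real and not both negative, and so $\arg f-\arg g\leq\pi$. Lemma
\ref{integral}\,ii.\ gives $\log f-\log g=i\pi$ almost everywhere. With
$\xi_G:=t_*-q_{om}$ this means
$$q_{mj}=\xi_G-t_j\qquad\mbox{and}\qquad\arg q_{mj}\in\{0,\pi\}.$$
In particular $q_{mj}$ lies almost everywhere in the closure of $\HH$ in
$\bar\Omega$, which is a closed half disc. By Mergelyan's theorem the Cayley
transform of $q_{mj}+t_j$ is on this half disc a uniform limit of polynomials in
the disc coordinate. Hence the distribution of $(\xi_G)_{G\in\GG}$ represents
$\zeta$. Finally $\xi_G<t_j$ means $\arg q_{mj}=\pi$, and the theorem follows from
Lemma \ref{exclusion}.
\end{proof}

\section{Analytic discs in the envelope}\label{discs}

For the converse of Theorem \ref{necessary} we need a mild condition on the
position of the rays.

\begin{defi}
A cut along the ray $G$ is a closed subset $Q$ of the real plane with
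$Q-[0,\infty)^2\subset Q$ such that
\begin{enumerate}
\item the points of $x$ on $\partial Q$ are exactly those of $G$,
\item $\partial Q$ does not meet the convex hull of any other ray parallel to $G$,
\item every mark of another ray whose segment meets $\partial Q$ crosses a mark of
$G$.
\end{enumerate}
The configuration is admissible if there is a cut along every ray.
\end{defi}

\begin{theo}\label{sufficient}
Let $x$ be admissible and let $W$ be a neighbourhood of $x$ in $\vn$. Let
$f=(f_G):\Delta\to\HH^\GG$ have real rational components. Suppose that the subsets
$\{f_G<t_j\}$ and $\{f_{G'}<t_k\}$ of $S^1$ are disjoint whenever $j\in G$ and
$k\in G'$ cross. Then $f(0)\in L(E_N\cap W)$.
\end{theo}

We are going to attach a disc to $\TT_N$. At each of its boundary points we have
to choose an ordering of the $N$ points, and we first show that suitable orderings
exist. Denote the end points of the segment of $j$ by $j^-$ and $j^+$, where
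$x_{j^+}-x_{j^-}\in\bar C$. A set $I$ of marks is \emph{free} if no two of its
elements cross. Let $Y(I)$ be the open convex cone of all $y\in\RR^N$ such that
\begin{itemize}
\item[(a)] $y_i<y_k$ for every pair with $i\prec k$, and for every pair in a ray
$G$ which contains $o_G$ and satisfies $x_k-x_i\in\bar C$,
\item[(b)] $y_{j^+}<y_{j^-}$ for all $j\in I$.
\end{itemize}

\begin{lemm}\label{order}
If $I$ is free, then $Y(I)\neq\emptyset$.
\end{lemm}

\begin{proof}
Otherwise some of the inequalities form a cycle. Steps of type (a) lead into the
future, so the cycle contains steps of type (b). Two consecutive ones, belonging
to $j$ and $k$, are joined by a chain of type (a) from $j^-$ to $k^+$. This chain
is not empty, because no point is both a past and a future end of a segment. It
contains a step with $\prec$, because $o_G$ is an extreme point of its ray and is
not an end of a segment. Thus $j^-\prec k^+$. We write $j\to k$ for this relation
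and obtain a cycle of arrows in $I$.

An arrow joins marks of different rays. If $j\to k\to j$, then the projections of
the two segments to each axis overlap, so that $j$ and $k$ cross. Hence a shortest
cycle has length at least three. Choose $j$ in it with $u(j^-)$ maximal and let
$i\to j\to k$ be its neighbours. We have $u(k^-)<u(j^-)\leq u(j^+)$. Since
$k\to j$ fails, $v(k^-)\geq v(j^+)>v(i^-)$. Together with
$u(i^-)\leq u(j^-)<u(k^+)$ this gives $i\to k$, and we get a shorter cycle.
\end{proof}

\begin{lemm}\label{residue}
For every ray $G$ there is a vector $y^G\in\RR^N$ with the following properties.
\begin{enumerate}
\item It is constant on $G\setminus\{m_G\}$ and on every other ray parallel to $G$.
\item The difference $y^G_{m_G}-y^G_{o_G}$ is $1$ if $G$ is vertical and $-1$ if
$G$ is horizontal.
\item It lies in $\overline{Y(I)}$ for every free set $I$ which contains the marks
of $G$.
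\end{enumerate}
\end{lemm}

\begin{proof}
Let $Q$ be a cut along $G$. Set $y^G=0$ in the interior of $Q$ and $y^G=1$ outside
$Q$. On $G$ choose the values $0$ and $1$ as prescribed by i.\ and ii. By Lemma
\ref{order} it remains to check the weak forms of (a) and (b). For pairs in $G$
they are immediate. For every other pair in (a), $y^G_k=0$ implies that $x_i$ is an
interior point of $Q$. Finally, a mark $j\in I$ outside $G$ crosses no mark of
$G$. So its segment does not meet $\partial Q$, and $y^G_{j^+}=y^G_{j^-}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sufficient}]
\emph{Step 1: Separation of the poles.} For a mark $j$ of $G$ let $A_j$ be the
compact subset of $S^1$ on which $f_G\leq t_j$ or $f_G=\infty$. Since
$L(E_N\cap W)$ is closed, we may perturb $f$. Replace $f_G$ by
$\sqrt\delta+f_G/(1+\delta f_G)$ with small $\delta>0$. The new set $A_j$ is
contained in the old set $\{f_G<t_j\}$. Thus $A_j\cap A_k=\emptyset$ for crossing
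marks. Compose the functions of the horizontal rays with a small rotation of
$\Delta$. Then, in addition, a vertical and a horizontal ray have no pole in
common.

Choose compact neighbourhoods $A_j'$ of $A_j$ which are still disjoint for
crossing marks. The set $I(\tau)=\{j;\ \tau\in A_j'\}$ is free, and
$I(\tau')\subset I(\tau)$ for $\tau'$ near $\tau$. Lemma \ref{order} and a
partition of unity give a smooth map $y^*:S^1\to\RR^N$ with
$y^*(\tau)\in Y(I(\tau))$.

Now spread the point masses of $f_G$ smoothly over small arcs around the poles. We
obtain smooth functions $h_G\geq0$ on $S^1$ such that
$\tilde f_G=\re f_G(0)+\Sch(h_G)$ satisfies $\tilde f_G(0)=f_G(0)$. If the arcs
are small enough, then for all marks $j$ of $G$
\begin{equation}\label{margin}
\operatorname{supp}h_G\subset A_j'\qquad\mbox{and}\qquad
\re\tilde f_G>t_j\ \mbox{ on }\ \overline{S^1\setminus A_j'} .
\end{equation}
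Moreover there is a smooth $\alpha_*:S^1\to[0,1]$ which equals $1$ on
$\operatorname{supp}h_G$ for vertical $G$ and $0$ on $\operatorname{supp}h_G$ for
horizontal $G$.

\emph{Step 2: The disc.} For small $\lambda>0$ set
$$y=\sum_Gh_G\,y^G+\lambda y^*,\qquad \alpha=\lambda+(1-2\lambda)\alpha_* .$$
Then $0<\alpha<1$, and $y(\tau)\in Y(I(\tau))$ by Lemma \ref{residue}. Define
$U,V:\bar\Delta\to\CC^N$ by
\begin{equation}\label{disc}
U=U^0+\Sch(\alpha y),\qquad V=V^0+\Sch((1-\alpha)y).
\end{equation}
Here the real vector $U^0$ has the entries $t_*$, $\re f_G(0)$, $t_j$ at the points
$o_G$, $m_G$, $j$ of a vertical ray. The vector $V^0$ has the negatives of these
entries on a horizontal ray. All other entries are zero.

We use $(U_k,V_k)$ as the $(u,v)$-coordinates of a displacement of $x_k$. For a
pair $e=\{i,k\}$ in one ray with $x_k-x_i\in\bar C$ let $\ell_e=U_i-U_k$ if the
ray is vertical and $\ell_e=V_i-V_k$ if it is horizontal. Then
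\begin{equation}\label{linear}
\sigma_e^\varepsilon(x+\varepsilon(U,V))=\ell_e+O(\varepsilon).
\end{equation}
By Lemma \ref{residue}, as $\lambda\to0$ we have uniformly on $\bar\Delta$
\begin{equation}\label{limits}
\ell_{oj}\to t_*-t_j,\qquad \ell_{om}\to t_*-\tilde f_G,\qquad
\ell_{mj}\to\tilde f_G-t_j,\qquad \ell_{jk}\to|t_j-t_k|,
\end{equation}
where $j\neq k$ are marks of $G$. The last limit uses the monotonicity of the
thresholds. In view of (\ref{margin}) and $y(\tau)\in Y(I(\tau))$, the following
holds for small $\lambda$.
\begin{itemize}
\item[$(*)$] For all $\tau\in S^1$ we have $y(\tau)\in Y(\emptyset)$, and
$\re\ell_e(\tau)>0$ for every pair $e=\{i,k\}$ in one ray with
$y_i(\tau)=y_k(\tau)$.
\end{itemize}

\emph{Step 3: Contraction of the disc.} Choose a constant $y_1\in Y(\emptyset)$.
For $s\in[0,1]$ set $y_s=(1-s)y+sy_1$ and $\alpha_s=(1-s)\alpha+s/2$. The vectors
with fewer than $N-2$ different entries form finitely many subspaces of
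codimension three, whereas $y_s(\tau)$ depends smoothly on two parameters. We add
the same small generic constant vector to $y$ and $y_1$. Then every $y_s(\tau)$
has at least $N-2$ different entries. Condition $(*)$ is preserved, and (\ref{disc})
changes arbitrarily little.

Define $(U_s,V_s)$ by (\ref{disc}) with $y_s$ and $\alpha_s$. The real displacement
$\Theta$ with $\Theta_k=-(v(x_k),u(x_k))$ satisfies $\ell_e(\Theta)=d_e>0$. So for
large $R$ all $\re\ell_e$ are positive on all the discs $(U_s,V_s)+R\Theta$.
Consider the family
$$(U,V)+r\Theta,\quad 0\leq r\leq R,\qquad\mbox{followed by}\qquad
(U_s,V_s)+R\Theta,\quad 0\leq s\leq1 .$$
It joins $(U,V)$ to a constant disc, and all its members satisfy $(*)$.

Multiply this family by $\varepsilon$ and add $x$. At a boundary point $z$ of one
of the resulting discs, $\im(z_i-z_k)$ has the form
$\varepsilon(y_i-y_k)(\alpha,1-\alpha)$. If $y_i\neq y_k$, then
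$z_i-z_k\in T\cup(-T)$. If $y_i=y_k$, then $z_i-z_k$ is real, and either $x_i-x_k$
is spacelike or the pair lies in one ray. By $(*)$, (\ref{linear}) and compactness,
all these real differences are spacelike when $\varepsilon$ is small. Lemma
\ref{jost} shows that the boundaries lie in $\TT_N$. By Lemma \ref{continuity}
$$z^\varepsilon:=x+\varepsilon\,(U(0),V(0))\in E_N\cap W
\qquad\mbox{for all small }\varepsilon>0 .$$

For a fixed pair with $x_k-x_i\in\bar C$ we have $y_k>y_i$ on $S^1$. So the
imaginary part of $(U_k-U_i,V_k-V_i)(0)$ lies in $C$, and
$\im\sigma_e^\varepsilon(z^\varepsilon)<0$ for small $\varepsilon$. By
(\ref{linear}) and (\ref{limits}) the numbers $\sigma_e^\varepsilon(z^\varepsilon)$
can be made arbitrarily close to $p_e(f(0))$.
\end{proof}

\section{A spiral over an annulus}\label{spiral}

This section is independent of Minkowski space. It rests on the classical fact
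that the harmonic measure of a boundary arc of an annulus has a multivalued
conjugate. Let $\varphi(a)=a-1/a$. This function maps each of the intervals
\begin{equation}\label{intervals}
(1,\infty),\qquad(-\infty,-1),\qquad(-1,0),\qquad(0,1)
\end{equation}
bijectively onto a half axis, alternately the positive and the negative one. For
$\kappa>1$ set
$$X=\{(a,b)\in\HH^2;\ \varphi(a)=\kappa\,\varphi(b)\},\qquad
\Sigma=\{w\in\CC;\ 0<\im w<1\}.$$

\begin{lemm}\label{annulus}
The curve $X$ is an annulus. There is a covering $\Sigma\to X$,
$w\mapsto(a(w),b(w))$, whose deck group is generated by $w\mapsto w+4l$, and the
zeros and poles of $\varphi(a)$ divide $\partial\Sigma$ into intervals of length
$l$. On the lower line $a$ and $b$ lie in the same interval of (\ref{intervals}),
on the upper line in different ones. The number $l=l(\kappa)>0$ is continuous in
$\kappa$ and tends to $0$ for $\kappa\to1$.
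\end{lemm}

\begin{proof}
The map $\varphi$ has degree two, it is branched over $\pm2i$, and
$\varphi^{-1}(\HH)=\HH$. Hence the equation of $X$ defines a smooth curve in
$\mathbb P^1\times\mathbb P^1$, on which $s=\varphi(a)$ is a covering of degree four
branched over $\pm2i$ and $\pm2\kappa i$. The part $X$ over $\HH$ is connected and
has Euler characteristic $4-4=0$. Along its boundary $a$ and $b$ run cyclically
through (\ref{intervals}) and change their intervals simultaneously. This gives
the two boundary circles, with four arcs each. The form
$ds/\sqrt{(s^2+4)(s^2+4\kappa^2)}$ is holomorphic without zeros on the curve and is
real along $\partial X$. Its primitive therefore maps the universal covering of $X$
onto a horizontal strip. The width of the strip is found by going from $s=0$ to
$s=2i$ and back on the other sheet. After rescaling we get
$$l=\int_0^\infty\frac{ds}{\sqrt{(s^2+4)(s^2+4\kappa^2)}}\ \Big/\
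2\int_0^2\frac{dt}{\sqrt{(4-t^2)(4\kappa^2-t^2)}} .$$
For $\kappa\to1$ the numerator stays bounded and the denominator diverges.
\end{proof}

Let $w_0=i/2$ and let $\omega$ be the harmonic measure of $\Sigma$ at $w_0$. Set
$\gamma=\{w\in\partial\Sigma;\ a>1,\ b>1\}$. Let $\Lambda$ be the holomorphic
function on $\Sigma$ with $\re\Lambda(w_0)=0$ whose imaginary part is $\pi$ times
the harmonic measure of $\gamma$. The mean value of $\im\Lambda$ on the line
$\im w=h$ is $\pi(1-h)/4$. So the Cauchy--Riemann equations give
\begin{equation}\label{period}
\Lambda(w+4l)=\Lambda(w)-\pi l .
\end{equation}
For $\rho>0$ we consider the spiral
$\Phi_\rho=(a,b,\rho\,e^\Lambda):\Sigma\to\HH^3$. Its boundary values are real almost
everywhere.

\begin{prop}\label{unique}
Let $\mu$ be a measure on $\RR^3$, with coordinates $(a,b,c)$, which represents
$\Phi_\rho(w_0)$. Suppose that almost everywhere $\varphi(a)=\kappa\varphi(b)$, and
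that almost everywhere $c<0$ implies $a>1$ and $b>1$. Then $\mu$ is the image of
$\omega$ under $\Phi_\rho$.
\end{prop}

\begin{proof}
Let $s,t\in\RR$ with $4ls+\pi lt\in2\pi\ZZ$. By (\ref{period}) the function
$g=\exp(isw-it\Lambda(w))$ descends to $X$. It is bounded, and continuous on
$\bar X$ except at two boundary points. We claim that
$$\chi_{s,t}=g\,c^{it}=\exp\big(isw+it(\log c-\Lambda(w))\big)$$
satisfies
\begin{equation}\label{character}
\int\chi_{s,t}\,d\mu=e^{isw_0}\rho^{it}.
\end{equation}
In Cayley coordinates $\bar X$ is the intersection of a smooth affine curve with
the closed bidisc. So by Cartan's Theorem B the functions which are holomorphic
near $\bar X$ on this curve are uniform limits of polynomials. Realize $X$ as a
round annulus, split $g$ into its two Laurent parts and dilate them. This shows
that $g$ is, outside two points, a bounded pointwise limit of such functions. The
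factor $c^{it}$ is treated as in Lemma \ref{integral}. The coordinates of $\mu$ have
no atoms, and (\ref{character}) follows.

First take $s=0$ and $t=-2/l$. By assumption $\arg c\leq\im\Lambda$ almost
everywhere, so that $|\chi_{0,t}|\leq1$. By (\ref{character}) this function is
constant almost everywhere, which means
$\log c-\Lambda(w)-\log\rho\in\pi l\ZZ$. In view of (\ref{period}), almost every
point $(a,b,c)$ is therefore equal to $\Phi_\rho(w)$ for exactly one
$w\in\partial\Sigma$. Let $\nu$ be the distribution of $w$.

Now take any $s$ and $t=-4s/\pi$. Then (\ref{character}) reads
$\int e^{isw}d\nu=e^{isw_0}$. The equation for $s$ and the conjugate of the equation
for $-s$ determine the Fourier transforms of the restrictions of $\nu$ to the two
boundary lines at $s\neq0$. Since $\omega$ satisfies the same equations,
$\nu=\omega$.
\end{proof}

On the part of $\partial\Sigma$ where $0<b<1$ the function $\Lambda$ is real. Define
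$$F_\kappa(\rho)=\omega\big(0<b<1,\ \rho\,e^\Lambda>1\big)\in(0,1).$$

\begin{lemm}\label{corners}
The set of $\rho>0$ at which $F_\kappa$ is not differentiable is contained in three
cosets of the group $e^{\pi l\ZZ}$, and it contains one of them.
\end{lemm}

\begin{proof}
The set $\{0<b<1\}$ consists of the translates by $4l\ZZ$ of an interval $J$ on the
lower line and an interval $J'$ on the upper line. By reflection and Hopf's lemma,
$\Lambda$ is real analytic with non-zero derivative on
$\partial\Sigma\setminus\bar\gamma$. Exactly one end of $J$ lies in $\bar\gamma$, and
there $\Lambda$ has a logarithmic singularity. So $\Lambda(J)$ is a half line, with
end point $r_0$ say. Since $\Lambda$ is monotone on the whole upper line,
$\Lambda(J')=(r_1,r_2)$ with $0<r_2-r_1<\pi l$. The derivatives of the two inverse
maps are bounded, and they are continuous and non-zero up to the finite end points.

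The density of $\omega$ is positive, continuous and exponentially decreasing. Thus
the image of $\omega|\{0<b<1\}$ under $\Lambda$ has a density which is a uniformly
convergent sum, with one term for each translate of $J$ and of $J'$. Each term
jumps at the ends of its support and is continuous elsewhere. These ends lie in
$\{r_0,r_1,r_2\}+\pi l\ZZ$. One of the numbers $r_1,r_2$ is congruent modulo $\pi l$
to neither of the other two, and at each of its translates exactly one term jumps.
The lemma follows, because $F_\kappa(\rho)$ is the integral of the density over
$(-\log\rho,\infty)$.
\end{proof}

\section{The envelope defines the integers}\label{integers}

We now choose the configuration. It has the base point $(0,0)$ and the nine rays in
the table below. The position of a point on a vertical ray is its coordinate $v$,
on a horizontal ray its coordinate $u$. Thresholds are given in brackets. The last
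column indicates the function which the ray is going to carry.

$$\begin{array}{c|c|c|c|l|c}
G&\mbox{line}&o_G&m_G&\mbox{marks}&\\ \hline
1&u=10&14&15&35\ [1],\quad 45\ [-1]&a\\
2&v=20&26&25&15\ [1],\quad 5\ [0]&1/(1-a)\\
3&u=20&14&15&45\ [0]&1-1/a\\
4&u=40&4&5&35\ [1],\quad 45\ [-1]&b\\
5&v=10&66&65&45\ [1],\quad 35\ [0]&1/(1-b)\\
6&u=50&4&5&45\ [0]&1-1/b\\
7&v=40&56&55&5\ [0]&-1/\varphi(a)\\
8&v=30&66&65&55\ [1],\quad 5\ [0]&c\\
9&u=60&4&5&35\ [0]&
\end{array}$$

These are $1+18+14=33$ points. We move them slightly along their rays so that points
of different rays have no coordinate in common. If $N>33$, we add generic points
with $u,v>100$. Write $(G,t)$ for the mark of $G$ with threshold $t$. The complete
list of crossings is
$$\begin{array}{lcl}
(2,1)&\mbox{with}&(3,0),\\
(2,0)&\mbox{with}&(1,1),\ (1,-1),\ (3,0),\\
(5,1)&\mbox{with}&(6,0),\ (9,0),\\
(5,0)&\mbox{with}&(4,1),\ (4,-1),\ (6,0),\ (9,0),\\
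(7,0)&\mbox{with}&(1,-1),\ (3,0),\ (4,-1),\ (6,0),\\
(8,1)&\mbox{with}&(9,0),\\
(8,0)&\mbox{with}&\mbox{all marks of the vertical rays.}
\end{array}$$
The quadrant $\{u\leq30,\ v\leq20\}$ is a cut along ray $2$. For every other ray the
closed half plane to the left of it, respectively below it, is a cut. So this
configuration $x$ is admissible. Let $W$ be a neighbourhood of $x$ and
$L=L(E_N\cap W)$.

Fix $\kappa>1$ and set $a_0=a(w_0)$, $b_0=b(w_0)$. For $\rho>0$ and $0<\theta<\pi$
define a point of $\HH^9$ by
$$\zeta(\rho,\theta)=\Big(a_0,\ \frac1{1-a_0},\ 1-\frac1{a_0},\ b_0,\ \frac1{1-b_0},\
1-\frac1{b_0},\ -\frac1{\varphi(a_0)},\ \rho\,e^{\Lambda(w_0)},\ e^{i\theta}\Big).$$

\begin{prop}\label{graph}
For every $\rho>0$ we have
$\ \max\{\theta;\ \zeta(\rho,\theta)\in L\}=\pi F_\kappa(\rho)$.
\end{prop}

\begin{proof}
Suppose that $\zeta(\rho,\theta)\in L$ and let $\mu$ be a measure as in Theorem
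\ref{necessary}. Write $a=\xi_1$, $b=\xi_4$ and $c=\xi_8$. The following statements
hold almost everywhere. Since $(1,1)$ crosses $(2,0)$ and $(2,1)$ crosses $(3,0)$,
Corollary \ref{product} gives $(\xi_1-1)\xi_2=-1$ and $(\xi_2-1)\xi_3=-1$. Thus
$\xi_2=1/(1-a)$ and $\xi_3=1-1/a$. In the same way $\xi_5=1/(1-b)$ and
$\xi_6=1-1/b$.

The sets $\{a<-1\}$ and $\{\xi_3<0\}=\{0<a<1\}$ are disjoint, and the corresponding
marks cross $(7,0)$. The same is true for $b$. So Corollary \ref{product}, now with
three factors, gives
$$\varphi(a)\,\xi_7=(\xi_1+1)\,\xi_3\,\xi_7=-1,\qquad
\varphi(b)\,\xi_7=(\xi_4+1)\,\xi_6\,\xi_7=-1/\kappa .$$
Hence $\varphi(a)=\kappa\varphi(b)$. Moreover $(8,0)$ crosses $(1,1)$ and $(4,1)$. By
Proposition \ref{unique} the distribution of $(a,b,c)$ is the image of $\omega$
under $\Phi_\rho$. Finally $(9,0)$ crosses $(5,1)$ and $(8,1)$, so $\xi_9<0$ implies
$0<b<1$ and $c>1$. Now (\ref{cauchy}) shows $\theta\leq\pi F_\kappa(\rho)$.

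For the converse identify $\Sigma$ with $\Delta$ such that $w_0$ becomes $0$. Then
$\omega=dp$, $e^\Lambda=e_\gamma$, and the Cayley transforms of $a$ and $b$ are inner
functions. By Carath\'eodory's theorem (see \cite{Gar}, Chapter I) they are locally
uniform limits of finite Blaschke products. All these functions have norm one in
$L^2(S^1)$, so the convergence holds in $L^2(S^1)$. We obtain real rational
functions $a_\nu,b_\nu$ which converge to $a,b$ at $0$ and almost everywhere on
$S^1$. For large $\nu$ set
$$c_\nu=\rho\,e_{\{a_\nu>1,\ b_\nu>1\}},\qquad
g_\nu=\frac{e_{\{\varphi(a_\nu)>0,\ \varphi(b_\nu)>0\}}}{|\varphi(a_0)|},\qquad
h_\nu=e_{\{0<b_\nu<1,\ c_\nu>1\}} .$$
The operator $\Sch$ is bounded on $L^2(S^1)$. So after passing to a subsequence
$c_\nu\to\rho\,e^\Lambda$ at $0$ and almost everywhere. It follows that
$h_\nu(0)\to e^{i\pi F_\kappa(\rho)}$. Since
$\omega(\varphi(a)>0)=1-\frac1\pi\arg\varphi(a_0)$, we also have
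$g_\nu(0)\to-1/\varphi(a_0)$. The map
$$f_\nu=\Big(a_\nu,\ \frac1{1-a_\nu},\ 1-\frac1{a_\nu},\ b_\nu,\ \frac1{1-b_\nu},\
1-\frac1{b_\nu},\ g_\nu,\ c_\nu,\ h_\nu\Big)$$
has real rational components. For every crossing in the above list, the two open
sets in Theorem \ref{sufficient} are by construction disjoint up to finitely many
points, and hence disjoint. Thus $f_\nu(0)\in L$. Since $L$ is closed,
$\zeta(\rho,\pi F_\kappa(\rho))\in L$.
\end{proof}

Together with Lemma \ref{corners} this already yields an infinite discrete definable
set. To obtain $\ZZ$ we follow Hieronymi and use his theorem (\cite{Hi},
Theorem 1.1): \emph{if $D\subset\RR$ is closed and discrete and $f:D^k\to\RR$ has
somewhere dense image, then $\ZZ$ is definable from the graph of $f$.}

\begin{proof}[Proof of the Main Theorem]
We show that $\ZZ$ is definable from $L$. For fixed $\kappa$, Proposition
\ref{graph} shows that the function $\rho\mapsto\cos\pi F_\kappa(\rho)$ is definable
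from $L$. So is the set $S_\kappa$ of points at which it is not differentiable. As
$0<F_\kappa<1$, this is the set described in Lemma \ref{corners}. By Lemma
\ref{annulus} there are $\kappa,\kappa'$ such that $l(\kappa)/l(\kappa')$ is
irrational. Then $D=(S_\kappa\cup S_{\kappa'})\cap[1,\infty)$ is closed and discrete,
and the quotients of its elements are dense in $(0,\infty)$. Hence $\ZZ$ is definable
from $L$, and therefore from $E_N\cap W$.
\end{proof}

The proof gives somewhat more than was stated, because $L(E)$ depends only on the
invariants of the points of $E$ and does not change when $E$ is replaced by a dense
subset.

\begin{corr}\label{final}
Let $n\geq1$, $N\geq33$, and let $W$ be an open ball around $x$.
\begin{enumerate}
\item Neither $E_N$ nor its image under $z\mapsto(\eta(z_i-z_k))_{i<k}$ is definable
in an o-minimal structure on the real field. The set $E_N\cap W$ is not subanalytic
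in $W$.
\item The set $\partial E_N\cap W$ is not contained in a nowhere dense set which is
definable in such a structure. In particular it is not contained in a proper real
analytic subset of $W$.
\item The first order theory of $(\RR,+,\cdot,E_N)$ is undecidable.
\end{enumerate}
\end{corr}

\begin{proof}
A subanalytic subset of $W$ meets every smaller concentric ball in a globally
subanalytic set, and these sets form an o-minimal structure (\cite{DM}). This and
the remark above give i. Suppose that $A$ is a set as in ii. We may assume that it
is closed. Then $W\setminus A$ has finitely many components, all of them definable,
and $E=(E_N\cap W)\setminus A$ is a union of some of them. Since $E_N$ is open, $E$
is dense in $E_N\cap W$. So $L=L(E)$ is definable in an o-minimal structure, which
is impossible.

For iii.\ note that $\ZZ$ is the only subgroup of $\RR$ with least positive element
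$1$. So the parameters in a definition of $\ZZ$ can be removed by quantifying over
them, and the theory interprets the arithmetic of the integers.
\end{proof}

\begin{beme}
The proof of Theorem \ref{necessary} uses only two properties of the points
$z\in E_N$. The numbers $-\eta(z_i-z_k)$ lie in $\Omega$, and
$|F(z)|\leq\sup_{\TT_N}|F|$ for all bounded holomorphic functions $F$ of these cut
plane variables. Hence the Main Theorem holds for every set which contains $E_N$ and
has these two properties.
\end{beme}

\end{document}
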